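\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.7em}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\LU}{\mathcal L_U}
\newcommand{\E}{\mathcal E}

\title{Uniqueness of ground states for a nonlocal bistable equation\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the nonzero decaying stationary states of $u_t=J*u-u+f(u)$ on
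$\R^d$, where $f$ is bistable. We prove that there is exactly one such state up
to translations, and that it is nondegenerate with Morse index one, for every
radial nonincreasing kernel in two cases: in all sufficiently large dimensions,
for a class of reactions containing the cubics
$\kappa s(1-s)(s-\vartheta)$, $0<\vartheta<1/2$; and in all dimensions $d\ge2$,
for reactions close to balanced. Neither condition involves the kernel. For the
Gaussian kernel and the cubic it suffices that $d\ge2$ and
$3\vartheta(2-\vartheta)d\ge8(1+\vartheta)(1-2\vartheta)$. In all these cases
every threshold solution with compactly supported data converges exponentially
to a translate of one fixed profile. We also show that uniqueness can fail for
the cubic when $2\le d\le5$.
\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:main}
 u_t=J*u-u+f(u),\qquad t>0,\quad x\in\R^d,\qquad u(0,\cdot)=u_0,
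\end{equation}
in dimension $d\ge2$, with a probability kernel $J$, a bistable reaction $f$,
and measurable data $0\le u_0\le1$. A solution \emph{becomes extinct} if it
tends to $0$ uniformly, and it \emph{spreads} if it tends to $1$ locally
uniformly. If it does neither, we call it a \emph{threshold solution}.
A \emph{ground state} is a continuous function $U\not\equiv0$ such that
\begin{equation}\label{eq:stat}
 J*U-U+f(U)=0,\qquad 0\le U\le1,\qquad U(x)\to0\quad(|x|\to\infty).
\end{equation}
No minimality of the energy is included in this definition.

Hu \cite{Hu} proved that a threshold solution with compactly supported data
converges to a ground state, provided that $f$ is analytic or all ground states
are nondegenerate. Is the limit the same, up to a translation, for all data?
When does the nondegeneracy hypothesis hold? The uniqueness of the ground state
is left open in \cite[Remark~6.8]{Hu}. We answer both questions under conditions
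on $f$ and $d$ alone, and we show that some such condition is necessary.

We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R^d)$ and
$X=L^2(\R^d)\cap L^\infty(\R^d)$, with $\|v\|_X=\|v\|_2+\|v\|_\infty$.
The ball of radius $r$ about the origin is $B_r$. We put $\nu_x=x/|x|$ and
$s_+=\max\{s,0\}$, and $d\omega$ is the uniform probability measure on $\Sph$.

\subsection{Assumptions on the nonlinearity}

Let $F(s)=\int_0^sf$, $H(s)=s-f(s)$ and $L=\max_{[0,1]}|f'|$.
The following conditions hold throughout.
\begin{itemize}[leftmargin=2.7em]
\item[(F1)] $f\in C^1(\R)$ vanishes at $0$, at $1$ and at some
$\vartheta\in(0,1)$. It is negative on $(0,\vartheta)$ and positive on
$(\vartheta,1)$, and $f'(0)<0$, $f'(\vartheta)>0$, $f'(1)<0$.
\item[(F2)] $m_f:=\min_{[0,1]}H'>0$.
\item[(F3)] $f$ is $C^2$ near $[0,1]$, and $F(1)>0$.
\end{itemize}
For $\theta\in\R$ set $F_\theta(s)=F(s)-\theta sf(s)$. In high dimensions we use
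one further condition.
\begin{itemize}[leftmargin=2.7em]
\item[(FP)] There are $\theta<1/2$ and $b\in(\vartheta,1)$ such that
$F_\theta<0$ on $(0,b]$ and $f'<0$ on $[b,1]$.
\end{itemize}
The standard example is
\begin{equation}\label{eq:cubic}
 f(s)=\kappa s(1-s)(s-\vartheta),\qquad 0<\vartheta<\tfrac12,\qquad
 0<\kappa<\frac3{1-\vartheta+\vartheta^2}.
\end{equation}
The bound on $\kappa$ is (F2). By Lemma~\ref{lem:cubic}, every reaction
\eqref{eq:cubic} satisfies (FP).

\subsection{Assumptions on the kernel}

We work in the same class of kernels as \cite{Hu}.
\begin{itemize}[leftmargin=2.7em]
\item[(KM)] $J\in C^2(\R^d)\cap W^{2,1}(\R^d)$ is nonnegative, radial and
nonincreasing in $|x|$, with $\int J=1$ and $\int|x|^2J<\infty$.
\end{itemize}
A kernel in this class may have compact support, algebraic tails, flat parts,
or many widely separated length scales.

\subsection{Previous results}

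For $u_t=\Delta u+f(u)$, threshold solutions were described by Du and Matano
\cite{DM} and Pol\'a\v cik \cite{Pol}. The uniqueness of the ground state is then
a problem for an ordinary differential equation; see Peletier and Serrin
\cite{PS}, Kwong \cite{Kwong}, Ouyang and Shi \cite{OS}, and Serrin and Tang
\cite{ST}. It holds for the cubic, but not for all bistable reactions; see
\cite[Section~5]{PS} and \cite[Appendix~A]{BGW}. Maggi and Restrepo \cite{MR} use
uniqueness near the balanced case in their study of Allen--Cahn droplets.

Frank and Lenzmann \cite{FL} and Frank, Lenzmann and Silvestre \cite{FLS} proved
uniqueness of minimizers for the fractional Laplacian with a power
nonlinearity. Recent one-dimensional results for fractional and mixed operators
include \cite{JZZ,SZZ}. The method of \cite{FL,FLS} rests on a local extension
problem, on scaling, and on the monotonicity of the linearized potential. None of
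these is available for \eqref{eq:stat} with a general kernel. The closest result
valid for arbitrary kernels is that of Delgadino, Yan and Yao \cite{DYY}: steady
states of aggregation--diffusion equations with given mass are unique for every
attractive kernel when the diffusion exponent is at least $2$. Their argument
corresponds to a convex function $H$, which (F1) excludes.

For \eqref{eq:main} itself, Bates, Fife, Ren and Wang \cite{BFRW} treated
traveling fronts, Chmaj and Ren \cite{CR} constructed one-dimensional ground
states, and Zhang, Li and Yang \cite{ZLY} studied one-dimensional thresholds.
Hu \cite{Hu} proved existence, symmetry and instability of ground states in all
dimensions. We know of no earlier uniqueness or nondegeneracy theorem for
\eqref{eq:stat} with $d\ge2$, except for special kernels that turn it into a
differential equation.

\subsection{Known results used in the proofs}

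The linearized operator at a ground state $U$ and the energy are
\[
 \LU v=J*v-H'(U)v,\qquad
 \E(v)=\tfrac12\langle v-J*v,v\rangle-\int_{\R^d}F(v)\,dx .
\]
We call $U$ \emph{nondegenerate} if the kernel of $\LU$ in $L^2(\R^d)$ is
spanned by $\partial_1U,\dots,\partial_dU$. Its \emph{Morse index} is the number
of positive eigenvalues of $\LU$, counted with multiplicity. For $e\in\Sph$ let
$x^e=x-2(x\cdot e)e$, $D_e=\{x\cdot e>0\}$ and
$K_e(x,y)=J(x-y)-J(x-y^e)$. Then $K_e\ge0$ on $D_e\times D_e$.
Both theorems below assume (F1)--(F3) and (KM).

\begin{theoremA}[{\cite[Theorem~1.1; Lemmas~3.5, 4.7, 5.12 and their proofs]{Hu}}]\
\begin{enumerate}
\item Ground states exist. Each is a translate of a \emph{centered} one, that
is, of a radial ground state $U\in C^2$ with $\partial_rU<0$ for $r>0$. Moreover
$\vartheta<U(0)<1$, $U\in L^1\cap H^1$ and $\int|x|^2U<\infty$.
\item We have $\LU\partial_iU=0$, and $\lambda-\LU$ is Fredholm for every
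$\lambda\ge0$. The top of the spectrum of $\LU$ is a positive simple eigenvalue,
with a positive continuous eigenfunction $\phi\in X$.
\item If $v\ge0$ is bounded and continuous on $D_e$ and
$H'(U)v=\int_{D_e}K_e(\cdot,y)v(y)\,dy$ there, then $v\equiv0$ or $v>0$ on $D_e$.
\end{enumerate}
\end{theoremA}

\begin{theoremB}[{\cite[Section~2, Theorems~1.2 and~1.5, Lemma~4.5]{Hu}}]\
\begin{enumerate}
\item Equation \eqref{eq:main} obeys the comparison principle and defines a
continuous semiflow on $[0,1]$-valued functions, in $L^\infty$ and in $X$.
If $\|u_0\|_\infty<\vartheta$, the solution becomes extinct. For every
$a\in(\vartheta,1)$ there is $R$ such that it spreads whenever $u_0\ge a$ on
$B_R$. If $u_0\in X$, then $\frac d{dt}\E(u)=-\|u_t\|_2^2$, and $\E(u_0)<0$
excludes extinction.
\item Suppose that all ground states are nondegenerate. Then every threshold
solution with compactly supported datum converges in $X$ to a ground state $U$.
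For $0\le v\le1$ close to $U$ in $X$,
$|\E(v)-\E(U)|\le C\|J*v-v+f(v)\|_2^2$.
\item If $f$ is analytic, there is $R_*>0$ such that the solution with datum
$\one_{B_R}$ becomes extinct for $R<R_*$, spreads for $R>R_*$, and converges in
$X$ to a ground state for $R=R_*$.
\end{enumerate}
\end{theoremB}

By Theorem~B(i), the data leading to extinction and those leading to spreading
form two disjoint sets, each relatively open in $L^\infty$.

\subsection{Main results}

Our results concern the following property of the pair $(J,f)$.
\begin{itemize}[leftmargin=2.7em]
\item[(U)] There is exactly one ground state up to translations. It is
nondegenerate and has Morse index one.
\end{itemize}

\begin{theorem}\label{thm:general}
Assume \textup{(F1)--(F3)}.
\begin{enumerate}
\item If \textup{(FP)} holds, there is $d_0$, depending only on the function
$f/L$, such that \textup{(U)} holds for every $d\ge d_0$ and every kernel
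satisfying \textup{(KM)}.
\item Suppose that, for some $\eta\in(0,1/2)$,
\begin{equation}\label{eq:nearbal}
 f'\le-\eta L\ \text{ on }[0,\eta]\cup[1-\eta,1],\qquad
 F(1)\le10^{-13}\eta^{28}L .
\end{equation}
Then \textup{(U)} holds for every $d\ge2$ and every kernel satisfying
\textup{(KM)}.
\end{enumerate}
\end{theorem}

Neither part requires any convexity of $f$. The constants in
Theorem~\ref{thm:general} are far from optimal. For the Gaussian kernel a
different argument gives a wide explicit range.

\begin{theorem}\label{thm:gauss}
Let $d\ge2$ and $J(x)=(4\pi)^{-d/2}e^{-|x|^2/4}$. Then \textup{(U)} holds in each
of the following cases.
\begin{enumerate}
\item $f$ satisfies \textup{(F1)--(F3)}, $f''>0$ on $(0,\vartheta)$ and $f''<0$
on $(\vartheta,1)$.
\item $f$ is the cubic \eqref{eq:cubic} and
\begin{equation}\label{eq:dtheta}
 d\ge d_\vartheta:=\frac{8(1+\vartheta)(1-2\vartheta)}{3\vartheta(2-\vartheta)} .
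\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:dtheta} means $\vartheta\ge3/\sqrt5-1\approx0.342$ for $d=2$
and $\vartheta\ge2/7$ for $d=3$. It covers $\vartheta=1/4$ for all $d\ge4$.
The next theorem shows that the restrictions in Theorem~\ref{thm:general}
cannot be removed, even for the cubic.

\begin{theorem}\label{thm:nonunique}
Let $2\le d\le5$, and let $f$ be the cubic \eqref{eq:cubic} with $\kappa=1$. For
every sufficiently small $\vartheta$ there is a kernel, equal to a convex
combination of two centered Gaussians, for which two ground states have
different energies.
\end{theorem}

\begin{corollary}\label{cor:cubic}
For $\vartheta\in(0,1/2)$, let $d_*(\vartheta)\ge2$ be the least integer such
that \textup{(U)} holds for the cubic \eqref{eq:cubic} for all
$d\ge d_*(\vartheta)$, all admissible $\kappa$ and all kernels satisfying
\textup{(KM)}. Then $d_*(\vartheta)$ is finite for every $\vartheta$. It equals
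$2$ for $\vartheta$ near $1/2$ and is at least $6$ for $\vartheta$ near $0$.
\end{corollary}

\begin{corollary}\label{cor:dyn}
Under the hypotheses of Theorem~\ref{thm:general} or Theorem~\ref{thm:gauss}, let
$U$ be the centered ground state. Every solution of \eqref{eq:main} with
compactly supported datum becomes extinct, spreads, or satisfies
\[
 \|u(t,\cdot)-U(\cdot-x_*)\|_X\le Ce^{-\gamma t}\qquad(t\ge0)
\]
for some $x_*\in\R^d$ and $C,\gamma>0$.
\end{corollary}

Thus the threshold profile does not depend on the data, and in these cases the
convergence theorem of \cite{Hu} holds for $C^2$ reactions with no spectral
hypothesis.

The main step is to control the radial spectrum of $\LU$. We describe a radial
perturbation by the displacement of each level set of $U$, as Alberti and
Bellettini \cite{AB} did for planar fronts. The second variation then splits into
a Dirichlet form, which couples different levels, and a negative curvature term.
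For every kernel, the curvature term is at most of order $1/(dV)$, where $V$ is
the volume of a superlevel set. The stationary equation forces nearby levels to
be coupled with strength at least of order $1/\Delta V$, where $\Delta V$ is the
volume of the transition layer. A Pohozaev inequality bounds $\Delta V/V$ in
terms of $f$ alone.

Section~\ref{sec:basic} contains the Pohozaev inequality and the reduction to
radial functions. Section~\ref{sec:general} treats arbitrary kernels, and
Section~\ref{sec:gauss} the Gaussian. In Section~\ref{sec:unique} we use the
semiflow to pass from the spectral information to uniqueness.
Section~\ref{sec:remarks} contains the proof of Theorem~\ref{thm:nonunique} and
some remarks.

\section{Basic estimates for ground states}\label{sec:basic}

In Sections~\ref{sec:basic}--\ref{sec:gauss}, $U$ is a centered ground state,
$A=U(0)$ and $w=|\nabla U|$. For $s\in(0,A)$ define $\rho(s)$ by
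$\{U>s\}=B_{\rho(s)}$, and put
\[
 V(s)=|B_{\rho(s)}|,\qquad S(s)=|\partial B_{\rho(s)}| .
\]
In polar coordinates, $w\,dx=S(s)\,ds\,d\omega$ with $s=U(x)$.

\subsection{A Pohozaev inequality}

\begin{lemma}\label{lem:poho}
If $\theta\le\frac12-\frac1d$, then $\int_{\R^d}F_\theta(U)\,dx\ge0$.
If in addition $F_\theta<0$ on $(0,b]$, then $A>b$ and
\begin{equation}\label{eq:ratio}
 \frac{V(z)}{V(b)}-1\le\frac{\max_{[0,1]}F_\theta}{\min_{[z,b]}(-F_\theta)}
 \qquad(0<z<b).
\end{equation}
\end{lemma}

\begin{proof}
Let $m(\xi)=\int J(x)(1-\cos x\cdot\xi)\,dx\ge0$. The one-dimensional marginal of
$J$ is even and nonincreasing on $(0,\infty)$, so it is a mixture of uniform
densities on intervals $(-a,a)$. Hence $m$ is a mixture of the functions
$1-\sin(a|\xi|)/(a|\xi|)$. The derivative of $(t-\sin t)/t^3$ has the sign of
$3\sin t-t(2+\cos t)$. This is nonpositive for $t\ge0$, because
\[
 \frac d{dt}\Bigl(t-\frac{3\sin t}{2+\cos t}\Bigr)
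 =\frac{(1-\cos t)^2}{(2+\cos t)^2}.
\]
Therefore $m(\xi/\lambda)\ge\lambda^{-2}m(\xi)$ for $\lambda\ge1$.
Let $U_\lambda=U(\cdot/\lambda)$. By \eqref{eq:stat},
$\int Uf(U)=\langle U-J*U,U\rangle\ge0$, and Plancherel's theorem gives
\begin{equation}\label{eq:dil}
 \E(U_\lambda)\ge\frac{\lambda^{d-2}}2\int Uf(U)-\lambda^d\int F(U)
 \qquad(\lambda\ge1),
\end{equation}
with equality at $\lambda=1$.

We have $w\le m_f^{-1}|\nabla J|*U$, $\int|x||\nabla J|=d$ and $|x|U\in L^2$.
So $|x|w\in L^2$ and $\|U_\lambda-U\|_2=O(\lambda-1)$. Since $U$ is a critical
point of $\E$, it follows that $\E(U_\lambda)-\E(U)=O((\lambda-1)^2)$. The right
side of \eqref{eq:dil} thus has a nonpositive derivative at $\lambda=1$. This
means $\int F(U)\ge(\frac12-\frac1d)\int Uf(U)$, and the first claim follows.

If $F_\theta<0$ on $(0,b]$, the first claim forces $A>b$. Discarding the set
$\{U\le z\}$ from the integral gives
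$0\le V(b)\max F_\theta-(V(z)-V(b))\min_{[z,b]}(-F_\theta)$.
\end{proof}

\begin{lemma}\label{lem:cubic}
Let $f$ be the cubic \eqref{eq:cubic}, let $\vartheta<y<\frac23(1+\vartheta)$,
and put $\theta=F(y)/(yf(y))$. Then
\begin{equation}\label{eq:thetay}
 \frac12-\theta=\frac{y(2+2\vartheta-3y)}{12(1-y)(y-\vartheta)}>0,
 \qquad F_\theta(s)=s^2(s-y)\ell(s),
\end{equation}
where $\ell$ is affine and positive on $[0,1]$. In particular \textup{(FP)} holds.
\end{lemma}

\begin{proof}
The first formula is a direct computation. The polynomial $F_\theta(s)/s^2$ has
degree at most two and vanishes at $y$. It equals $f'(0)(\frac12-\theta)<0$ at
$0$ and $F(1)>0$ at $1$. This gives the second formula. Finally $f'$ is concave,
$f'(\vartheta)>0$ and $f'(\frac23(1+\vartheta))=-\kappa\vartheta<0$. So (FP)
holds with $b<y$ both close to $\frac23(1+\vartheta)$.
\end{proof}

\subsection{Reduction to radial perturbations}

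The next two sections establish the following property of $U$.
\begin{itemize}[leftmargin=2.7em]
\item[(N)] There is a closed hyperplane in the space of radial $L^2$ functions on
which $\langle\LU v,v\rangle<0$ for all $v\ne0$.
\end{itemize}

\begin{lemma}\label{lem:radial}
If \textup{(N)} holds, then $U$ is nondegenerate and has Morse index one.
Moreover, there is $\gamma>0$ such that
$\langle\LU v,v\rangle\le-\gamma\|v\|_2^2$ for all radial $v\perp\phi$.
\end{lemma}

\begin{proof}
Fix $e\in\Sph$ and let $\psi=-\partial_eU$. Then $\psi>0$ on $D_e$ and
$H'(U)\psi=\int_{D_e}K_e(\cdot,y)\psi(y)\,dy$. If $v\in L^2$ is odd under
$x\mapsto x^e$, this identity gives
\[
 -\langle\LU v,v\rangle=\iint_{D_e\times D_e}K_e(x,y)\psi(x)\psi(y)
 \Bigl(\frac{v(x)}{\psi(x)}-\frac{v(y)}{\psi(y)}\Bigr)^2dx\,dy\ge0 .
\]
So $\LU\le0$ on odd functions. Suppose that $v$ is odd and $\LU v=0$. Then
$v=(J*v)/H'(U)$ is bounded and continuous. Choose $c$ so that $v-c\psi$ vanishes
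at a point of $D_e$. The form above vanishes on the odd extension of
$|v-c\psi|$ from $D_e$, so this extension lies in the kernel of $\LU$.
Theorem~A(iii) gives $v=c\psi$.

By Theorem~A(ii), the spectrum of $\LU$ in $[0,\infty)$ consists of isolated
eigenvalues of finite multiplicity. Let $v$ be an eigenfunction for such an
eigenvalue, orthogonal to all $\partial_iU$. For each $e$, the function
$v(x)-v(x^e)$ is odd, solves the same equation, and is orthogonal to
$\partial_eU$. It therefore vanishes, and $v$ is radial. By (N), the radial
spectral subspace of $[0,\infty)$ has dimension at most one. It is thus spanned
by $\phi$, and all the assertions follow.
\end{proof}

\section{Radial nondegeneracy for arbitrary kernels}\label{sec:general}

Put $\Pi(s)=sf(s)_+-2F(s)$. In this section $\eta\in(0,1/2)$ and
$b\in(\eta,A)$ satisfy
\begin{equation}\label{eq:etab}
 f'\le-\eta L\ \text{ on }[0,\eta]\cup[b,1],\qquad
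 \Pi\ge\eta^4L\ \text{ on }[\eta,b].
\end{equation}
We fix
\begin{equation}\label{eq:consts}
 z=\frac{\eta^5}{144},\qquad N=\lceil72\eta^{-4}\rceil,\qquad
 \Lambda=\frac{V(z)}{V(b)}>1 .
\end{equation}
For $\alpha>0$ we have
\[
 \alpha(1+\alpha-J*)^{-1}=\frac\alpha{1+\alpha}I+k_\alpha*,\qquad
 k_\alpha=\alpha\sum_{n\ge1}(1+\alpha)^{-n-1}J^{*n}.
\]
The function $k_\alpha$ is continuous, radial and nonincreasing, and has mass
less than one. Working with the resolvent kernel in place of $J$ is what makes
the estimates independent of the dispersal rate.

\subsection{The curvature term}

\begin{lemma}\label{lem:curv}
Let $d\ge2$, and let $k\ge0$ be radial and nonincreasing with $\int k\le1$.
For $r,r'>0$ and $e\in\Sph$,
\[
 \int_{\Sph}k(re-r'\omega)(1-e\cdot\omega)\,d\omega\le\frac1{d\,|B_{\sqrt{rr'}}|}.
\]
\end{lemma}

\begin{proof}
By scaling we may take $rr'=1$. Write $k(x)=j(|x|)$ and $t=|e-\omega|$. Then
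$1-e\cdot\omega=t^2/2$ and $|re-r'\omega|^2=(r-r')^2+t^2\ge t^2$. So it suffices
to bound the average of $t^2j(t)/2$ by $1/(d|B_1|)$. For $d=2$ this follows from
$j(t)\le1/|B_t|$.

For $d\ge3$, the variable $t$ has density $c_dt^{d-2}(1-t^2/4)^{(d-3)/2}$ on
$(0,2)$, where
$c_d=\Gamma(\frac d2)/(\sqrt\pi\,\Gamma(\frac{d-1}2))\le\sqrt{d/(2\pi)}$.
Since $\int_0^\infty j(t)t^{d-1}dt\le1/(d|B_1|)$, it remains to check that
\[
 c_d\,t(1-t^2/4)^{(d-3)/2}\le2\qquad(0<t<2).
\]
For $d=3$ we have $c_3=1/2$. For $d\ge4$ the left side is at most
$c_d\,t\exp(-(d-3)t^2/8)\le2c_d/\sqrt{d-3}\le2$.
\end{proof}

\subsection{The coupling between nearby levels}

Let $M=3L$, $k=k_M$ and $P=\frac M{1+M}I+k*$. Put $g(s)=s+f(s)/M$, so that
$g(0)=0$, $g(1)=1$ and $\frac23\le g'\le\frac43$. Equation \eqref{eq:stat} reads
$U=Pg(U)$. For $s,t\in(0,A)$ define
\[
 G(s,t)=(P\one_{\{U>t\}})(x)\quad\text{for }|x|=\rho(s),\qquad
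 \bar k(r,r')=\int_{\Sph}k(re-r'\omega)\,d\omega .
\]
Then $\bar k$ is symmetric, $0\le G\le1$, and $G$ is nondecreasing in $s$ and
nonincreasing in $t$. The layer-cake formula gives
\begin{equation}\label{eq:layer}
 s=\int_0^AG(s,t)\,dg(t)\qquad(0<s<A).
\end{equation}

\begin{lemma}\label{lem:updown}
For $0<z'<s<t<A$,
\[
 G(s,t)-G(z',t)\le G(t,z')-G(t,s)\le\bigl(V(z')-V(s)\bigr)\,\bar k(\rho(s),\rho(t)).
\]
\end{lemma}

\begin{proof}
Put $r'=\rho(t)$. The identity part of $P$ contributes to neither difference.
The middle term equals
\[
 \int_{\rho(s)}^{\rho(z')}\bar k(r,r')\,|\partial B_r|\,dr .
\]
For $r\ge r'$ each distance $|re-r'\omega|$ increases with $r$, so
$\bar k(r,r')$ is nonincreasing in $r$. This gives the second inequality. By the
divergence theorem,
$|\partial_r(k*\one_{B_{r'}})(re)|\le|\partial B_{r'}|\,\bar k(r,r')$.
Integrate over $\rho(s)<r<\rho(z')$ and use $r'<r$ to get the first.
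\end{proof}

\begin{lemma}\label{lem:couple}
Assume \eqref{eq:etab}. If $s,t\in[\eta,b]$ and $0<t-s\le1/N$, then
\[
 \bar k(\rho(s),\rho(t))\ge\frac{\eta^4}{27(\Lambda-1)V(b)} .
\]
\end{lemma}

\begin{proof}
Put $q=G(t,z)$ and $p=G(t,z)-G(t,s)$. By Lemma~\ref{lem:updown} it suffices to
show that $p\ge\eta^4/27$. By \eqref{eq:layer},
\begin{equation}\label{eq:double}
 \int_0^s\sigma\,dg(\sigma)=\int_0^s\!\!\int_0^AG(\sigma,\tau)\,dg(\tau)\,dg(\sigma).
\end{equation}
The measure $dg$ has mass at most one. We cover the domain of integration by
four sets.
\begin{itemize}[leftmargin=1.5em]
\item The set where $\sigma\le z$ or $\tau\le z$ contributes at most
$2g(z)\le\frac83z$.
\item The set where $s\le\tau\le t$ contributes at most $\frac43(t-s)$.
\item For $z<\sigma<\tau<s$, Lemma~\ref{lem:updown} gives
\[
 G(\sigma,\tau)+G(\tau,\sigma)\le G(\tau,z)+G(z,\tau)\le q+G(z,\tau).
\]
By \eqref{eq:layer}, the square $(z,s)^2$ therefore contributes at most
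$\frac12qg(s)^2+z$.
\item For $\tau>t$ we have $G(\sigma,\tau)\le G(s,t)\le p+G(z,t)$, again by
Lemma~\ref{lem:updown}. By \eqref{eq:layer}, $G(z,t)\le z/g(t)\le3z/(2\eta)$.
So this set contributes at most $p+3z/(2\eta)$.
\end{itemize}
Since $\eta<1/2$, we obtain
\begin{equation}\label{eq:flux}
 \int_0^s\sigma\,dg(\sigma)\le\tfrac12qg(s)^2+p+\tfrac43(t-s)+4z/\eta .
\end{equation}
The left side equals $s^2/2+(sf(s)-F(s))/M$.

Suppose first that $s<\vartheta$. Then $f(s)^2=2\int_0^sff'\le2L|F(s)|$.
Using $q\le1$, we find
\[
 \int_0^s\sigma\,dg-\tfrac12qg(s)^2\ge-\frac{F(s)}M-\frac{f(s)^2}{2M^2}
 \ge\frac{\Pi(s)}{3M}.
\]
Suppose next that $s\ge\vartheta$. By \eqref{eq:layer},
$t\ge G(t,s)g(s)=(q-p)g(s)$, so $qg(s)\le t+p$. Hence
\[
 \int_0^s\sigma\,dg-\tfrac12qg(s)^2
 \ge\int_0^s\sigma\,dg-\tfrac12sg(s)-\frac{t-s+p}2
 =\frac{\Pi(s)}{2M}-\frac{t-s+p}2 .
\]
In both cases \eqref{eq:flux}, \eqref{eq:etab} and \eqref{eq:consts} give
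\[
 \frac{\eta^4}9\le\frac{\Pi(s)}{3M}\le\frac32p+2(t-s)+\frac{4z}\eta
 \le\frac32p+\frac{\eta^4}{18}.
\]
Thus $p\ge\eta^4/27$.
\end{proof}

\subsection{A criterion for radial nondegeneracy}

\begin{proposition}\label{prop:criterion}
Let $d\ge2$ and assume \eqref{eq:etab}. If
\begin{equation}\label{eq:criterion}
 \Lambda^2(\Lambda-1)\le10^{-8}\eta^{17}d,
\end{equation}
then \textup{(N)} holds.
\end{proposition}

\begin{proof}
\textit{Step 1. Reduction to the transition layer.}
We use the Birman--Schwinger principle. Let
$\Omega=\{\eta\le U\le b\}$ and $c=2L\one_\Omega-f'(U)$. By \eqref{eq:etab},
$\eta L\le c\le M$. The operator $\mathcal R=(1+c-J*)^{-1}$ is therefore bounded
and positive definite on $L^2$, and
\begin{equation}\label{eq:BS}
 -\LU=\mathcal R^{-1}-2L\one_\Omega .
\end{equation}
The Neumann series
$\mathcal R=\sum_{n\ge0}\bigl((1+c)^{-1}J*\bigr)^n(1+c)^{-1}$ shows that
$\mathcal R-(1+c)^{-1}$ has a symmetric kernel $R$ satisfying
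\begin{equation}\label{eq:Rbounds}
 \frac1M\,k(x-y)\le R(x,y)\le\frac1{\eta L}\,k_{\eta L}(x-y).
\end{equation}
By \eqref{eq:BS} and $\LU\partial_iU=0$, we have
$\nabla U=2L\mathcal R(\one_\Omega\nabla U)$. Since $\nabla U=-w\nu_x$, this gives
\begin{equation}\label{eq:wR}
 \Bigl(\frac1{2L}-\frac1{1+c(x)}\Bigr)w(x)
 =\int_\Omega R(x,y)\,\nu_x\cdot\nu_y\,w(y)\,dy\qquad(x\in\Omega).
\end{equation}

Let $v\in L^2$ be radial and put $\varphi=v\one_\Omega$. As $w$ is bounded above
and below on $\Omega$, we can write $\varphi=\zeta(U)w\one_\Omega$ with
$\zeta\in L^2(\eta,b)$. Abbreviate $\zeta_x=\zeta(U(x))$. By \eqref{eq:wR},
\begin{equation}\label{eq:split}
 \frac1{2L}\|\varphi\|_2^2-\langle\mathcal R\varphi,\varphi\rangle=Q_1-Q_2,
\end{equation}
where
\begin{align*}
 Q_1&=\frac12\iint_{\Omega\times\Omega}R(x,y)(\zeta_x-\zeta_y)^2w(x)w(y)\,dx\,dy,\\
 Q_2&=\iint_{\Omega\times\Omega}R(x,y)(1-\nu_x\cdot\nu_y)\,\zeta_x^2\,w(x)w(y)\,dx\,dy .
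\end{align*}

\smallskip\noindent\textit{Step 2. Comparison of the two terms.}
We restrict $v$ to the closed hyperplane $\int_\eta^b\zeta\,ds=0$.
On $[\eta,b]$ we have $V\ge V(b)$ and $S(b)\le S\le\Lambda S(b)$. Put
\[
 Z=\frac{S(b)^2(b-\eta)}{LV(b)}\int_\eta^b\zeta^2\,ds .
\]
By \eqref{eq:Rbounds} and Lemma~\ref{lem:curv}, $Q_2\le\Lambda^2Z/(\eta d)$.

To bound $Q_1$, let $s_j=s+j(t-s)/N$. Then
$(\zeta(s)-\zeta(t))^2\le N\sum_{j=0}^{N-1}(\zeta(s_j)-\zeta(s_{j+1}))^2$, and
each map $(s,t)\mapsto(s_j,s_{j+1})$ has Jacobian $1/N$. With all variables in
$[\eta,b]$, it follows that
\[
 2(b-\eta)\int\zeta^2=\iint(\zeta(s)-\zeta(t))^2\,ds\,dt
 \le N^3\iint_{|s-t|\le1/N}(\zeta(s)-\zeta(t))^2\,ds\,dt .
\]
Together with \eqref{eq:Rbounds} and Lemma~\ref{lem:couple}, this gives
\[
 Q_1\ge\frac{\eta^4Z}{81N^3(\Lambda-1)} .
\]
Now $81N^3\le81\cdot73^3\eta^{-12}<10^8\eta^{-12}$. So \eqref{eq:criterion}
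implies $Q_1>Q_2$ whenever $\varphi\ne0$.

\smallskip\noindent\textit{Step 3. Conclusion.}
Let $v\ne0$ lie in the hyperplane. If $\varphi=0$, then
$\langle\LU v,v\rangle<0$ by \eqref{eq:BS}. Otherwise the Cauchy--Schwarz
inequality and \eqref{eq:split} give
\[
 \|\varphi\|_2^4=\langle\varphi,v\rangle^2
 \le\langle\mathcal R\varphi,\varphi\rangle\langle\mathcal R^{-1}v,v\rangle
 <\frac1{2L}\|\varphi\|_2^2\,\langle\mathcal R^{-1}v,v\rangle .
\]
By \eqref{eq:BS}, $\langle\LU v,v\rangle<0$ in this case too.
\end{proof}

\begin{proposition}\label{prop:general}
Under the hypotheses of either part of Theorem~\ref{thm:general}, every centered
ground state satisfies \textup{(N)}.
\end{proposition}

\begin{proof}
If $f'\le-\eta L$ on $[0,\eta]$, then $\eta<\vartheta$ and
\begin{equation}\label{eq:Flow}
 -F(s)\ge\tfrac12\eta Ls^2\quad(0\le s\le\eta),\qquad
 \Pi\ge\eta^3L\ \text{ on }[\eta,\vartheta].
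\end{equation}

(i) Take $\theta$ and $b$ from (FP). On $[\vartheta,b]$ we have
$\Pi(s)>(1-2\theta)sf(s)\ge0$. By \eqref{eq:Flow}, conditions \eqref{eq:etab}
hold for some $\eta$ depending only on $f/L$. If $d\ge2/(1-2\theta)$,
Lemma~\ref{lem:poho} gives $A>b$ and bounds $\Lambda$ in terms of $f/L$ alone.
Hence \eqref{eq:criterion} holds for all $d\ge d_0$, with $d_0$ depending only on
$f/L$.

(ii) Take $\theta=0$ and $b=1-\eta$. Integrating $f'\le-\eta L$ twice from $1$
gives $F(b)\le F(1)-\eta^3L/2\le-\eta^3L/4$. Since $F$ first decreases and then
increases, $-F\ge\eta^3L/4$ on $[\eta,b]$. Thus \eqref{eq:etab} holds, $F<0$ on
$(0,b]$, and $-F\ge\eta Lz^2/2$ on $[z,b]$. Lemma~\ref{lem:poho} applies for every
$d\ge2$. It gives $A>b$ and
\[
 \Lambda-1\le\frac{2F(1)}{\eta Lz^2}
 =\frac{41472\,F(1)}{\eta^{11}L}\le10^{-8}\eta^{17}.
\]
In particular $\Lambda^2\le2\le d$, and \eqref{eq:criterion} follows.
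\end{proof}

\section{Radial nondegeneracy for the Gaussian kernel}\label{sec:gauss}

In this section $J$ is the Gaussian of Theorem~\ref{thm:gauss}. We use the
monotonicity properties of totally positive kernels \cite{Karlin}, which were
applied to spectra of solitary waves by Albert \cite{Albert}. As in the theory
for the Laplacian \cite{Kwong,OS}, we test against functions whose image under
$\LU$ is explicit. For every constant $a$,
\begin{equation}\label{eq:ha}
 \LU(U-a)=h_a(U),\qquad h_a(s)=(s-a)f'(s)-f(s).
\end{equation}

\subsection{Monotone eigenfunctions}

Let $Tv=(J*v)/H'(U)$ act on radial functions in $L^2(H'(U)\,dx)$. This operator
is self-adjoint and nonnegative, and
$\langle\LU v,v\rangle=\int(Tv-v)vH'(U)\,dx$. It differs from $H'(0)^{-1}J*$ by a
compact operator, so its essential spectrum lies in $[0,1/H'(0)]\subset[0,1)$.
By Theorem~A(ii), $\lambda_1=\|T\|>1$. Since $J>0$, $\lambda_1$ is a simple
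eigenvalue with an eigenfunction $\phi_1>0$. Let $\lambda_2$ be the top of the
spectrum of $T$ on the orthogonal complement of $\phi_1$. If $\lambda_2<1$,
then (N) holds.

An eigenfunction $v$ with eigenvalue at least one is bounded and continuous. It
satisfies $|v|\le qJ*|v|+C\one_{B_R}$ for some $q<1$ and $C,R>0$. Iterating this
inequality shows that $v\in L^1$.

\begin{lemma}\label{lem:mono}
The ratio $\phi_1/w$ is nonincreasing in $|x|$. If $\lambda_2\ge1$, then $T$ has
an eigenfunction $\phi_2$ for $\lambda_2$ such that $\phi_2/\phi_1$ is
nonconstant and nonincreasing in $|x|$.
\end{lemma}

\begin{proof}
Let $E(t)=\int_{\Sph}e^{t\omega_1}d\omega$. This function is even and log-convex,
so $E'/E$ is nonnegative and nondecreasing on $[0,\infty)$. For a positive radial
$\psi\in L^2$, let $\pi_r$ be the probability measure on $(0,\infty)$ proportional
to
\[
 E(rr'/2)\,e^{-r'^2/4}\psi(r')\,r'^{\,d-1}dr' .
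\]
For radial $\zeta$ and $|x|=r$ we have
$J*(\zeta\psi)(x)/(J*\psi)(x)=\int\zeta\,d\pi_r$. If $r_2>r_1$, the density of
$\pi_{r_2}$ with respect to $\pi_{r_1}$ is nondecreasing, because $tE'(t)/E(t)$ is
nondecreasing. Hence $\int\zeta\,d\pi_r$ is nonincreasing in $r$ whenever $\zeta$
is nonincreasing.

Take $\psi=w$. The equation $\LU\nabla U=0$ gives
$H'(U)w=\int J(x-y)\,\nu_x\cdot\nu_y\,w(y)\,dy$, that is,
\[
 \frac w{Tw}=\int\frac{E'}E\Bigl(\frac{rr'}2\Bigr)d\pi_r(r').
\]
The right side is nondecreasing in $r$. So $T$ preserves the closed cone of
functions $\zeta w\in L^2$ with $\zeta\ge0$ nonincreasing. The iterates
$\lambda_1^{-n}T^nw$ converge to a positive multiple of $\phi_1$, which therefore
lies in this cone.

Now take $\psi=\phi_1$. Then $T$ preserves the closed cone of functions
$\zeta\phi_1\in L^2$ with $\zeta$ nonincreasing. If $\lambda_2\ge1$, it is an
isolated eigenvalue. The functions $\one_{B_r}\phi_1$ span a dense subspace, so
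one of them is not orthogonal to its eigenspace. Subtract from it a multiple of
$\phi_1$ to obtain $v\perp\phi_1$ in the cone. Since $T\ge0$, the iterates
$\lambda_2^{-n}T^nv$ converge to the required $\phi_2$.
\end{proof}

\subsection{Sign changes of the test functions}

In both cases of Theorem~\ref{thm:gauss}, $f''>0$ on $(0,s_*)$ and $f''<0$ on
$(s_*,1)$, where $s_*=\vartheta$ in case (i) and
$s_*=(1+\vartheta)/3\in(\vartheta,1/2)$ in case (ii). For $a\in(0,1)$,
\[
 h_a'(s)=(s-a)f''(s),\qquad h_a(0)>0,\qquad h_a(a)=-f(a),\qquad h_a(1)<0 .
\]
So $h_a$ has finitely many zeros in $[0,1]$. It changes sign exactly once there,
unless
\begin{equation}\label{eq:bad}
 \vartheta<a<s_*\quad\text{and}\quad h_a(s_*)>0 .
\end{equation}
This can happen only for the cubic. Then $h_a$ has three simple zeros
$z_1<a<z_2<s_*<z_3$.

For the cubic, put $y_0=(2-\vartheta)/3$ and $\theta=F(y_0)/(y_0f(y_0))$.
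Lemma~\ref{lem:cubic} gives
\begin{equation}\label{eq:y0}
 \theta=\frac12-\frac1{d_\vartheta},\qquad F_\theta(s)=s^2(s-y_0)\ell(s),\qquad
 \ell>0\ \text{ on }[0,1].
\end{equation}

\begin{lemma}\label{lem:poly}
Assume \eqref{eq:bad}, and let $I(y)=\int_{z_2}^yh_a$. Then $z_3<y_0$, and there
is $C>0$ such that $I(y)\one_{\{y>z_2\}}\le-CF_\theta(y)$ for $0\le y\le1$.
\end{lemma}

\begin{proof}
The claim is unchanged when $f$ is multiplied by a positive constant, so let
$\kappa=1$. Then $h_\vartheta(s)=(s-\vartheta)^2(1-2s)$ and
$\int_\vartheta^{y_0}h_\vartheta=0$. The concave function $f'$ equals
$\vartheta(1-\vartheta)$ at both $\vartheta$ and $y_0$. Hence
$h_a=h_\vartheta-(a-\vartheta)f'\le h_\vartheta$ on $[\vartheta,y_0]$. Since
$\vartheta<z_2<1/2<y_0$,
\[
 I(y_0)\le\int_{z_2}^{y_0}h_\vartheta\le\int_\vartheta^{y_0}h_\vartheta=0 .
\]
As $I>0$ on $(z_2,z_3]$, we get $z_3<y_0$.

The quartic $I(y)=-\frac12y^4+\frac13(1+\vartheta+3a)y^3+\cdots$ has a double
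zero at $z_2$, and $I''(z_2)>0$. Therefore
\[
 I(y)=-\tfrac12(y-z_2)^2(y-y_1)(y-y_2),\qquad y_1<z_2<y_2\le y_0 .
\]
The sum of the roots is $\frac23(1+\vartheta+3a)$, so
$2z_2+y_1\ge\frac23(1+4\vartheta)-y_0=3\vartheta>0$. On $(z_2,1]$ define
\[
 Y(y)=\frac{(y-z_2)^2(y-y_1)}{y^2\ell(y)}>0 .
\]
Since $\ell$ is affine and $\ell(0)>0$, we have $\ell'/\ell\le1/y$. The
inequality between arithmetic and harmonic means gives
\[
 \frac{Y'}Y\ge\frac2{y-z_2}+\frac1{y-y_1}-\frac3y
 \ge\frac9{3y-2z_2-y_1}-\frac3y>0 .
\]
For $y>z_2$ it follows from $y_2\le y_0$ and \eqref{eq:y0} that
\[
 I(y)\le-\tfrac12Y(y)F_\theta(y)\le-\tfrac12Y(y_0)F_\theta(y).
\]
For $y\le z_2$ we have $F_\theta(y)\le0$. So $C=Y(y_0)/2$ works.
\end{proof}

\subsection{The second radial eigenvalue}

\begin{proposition}\label{prop:gauss}
Under the hypotheses of Theorem~\ref{thm:gauss}, every centered ground state
satisfies \textup{(N)}.
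\end{proposition}

\begin{proof}
Suppose that $\lambda_2\ge1$. By Lemma~\ref{lem:mono},
$\phi_2=\zeta(U)\phi_1$ with $\zeta$ continuous, nondecreasing and nonconstant on
$(0,A)$. By \eqref{eq:ha} and $\phi_j\in L^1$,
\begin{equation}\label{eq:pair}
 \int h_a(U)\phi_j\,dx=(\lambda_j-1)\int H'(U)(U-a)\phi_j\,dx,\qquad j=1,2 .
\end{equation}
Choose $a\in(0,A)$ with $\int H'(U)(U-a)\phi_1=0$. Then
$\int h_a(U)\phi_1=0$, and
\[
 \int H'(U)(U-a)\phi_2=\int H'(U)(U-a)(\zeta(U)-\zeta(a))\phi_1\ge0 .
\]
So \eqref{eq:pair} gives $\int h_a(U)\phi_2\ge0$. Define
\[
 \Theta(s)=\int_{\{U>s\}}h_a(U)\phi_1\,dx,\qquad\text{so that }\ \Theta(0)=\Theta(A)=0 .
\]
Writing $\zeta(U)-\zeta(a)=\int(\one_{\{U>s\}}-\one_{\{a>s\}})\,d\zeta(s)$ and
using Fubini's theorem, we find
\[
 0\le\int h_a(U)\phi_2\,dx=\int_0^A\Theta\,d\zeta .
\]
We reach a contradiction by showing that $\Theta<0$ on $(0,A)$, except at one
point at most.

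The derivative $\Theta'$ has the sign of $-h_a$. If $h_a$ changes sign only once,
then $\Theta$ first decreases and then increases, both strictly, and the claim
follows.

It remains to treat the cubic in the case \eqref{eq:bad}. By \eqref{eq:dtheta}
and \eqref{eq:y0}, Lemma~\ref{lem:poho} gives $\int F_\theta(U)\ge0$. In
particular $A>y_0>z_3$. The only interior local maximum of $\Theta$ is at $z_2$,
so it suffices to prove $\Theta(z_2)\le0$. By Lemma~\ref{lem:mono},
$\phi_1=\beta(U)w$ with $\beta>0$ nondecreasing. The function $h_a$ is positive
on $(z_2,z_3)$ and negative on $(z_3,A)$. Hence
\[
 \Theta(z_2)=\int_{z_2}^Ah_a\beta S\,ds\le\beta(z_3)\int_{z_2}^Ah_aS\,ds .
\]
Integrate by parts, using $I(z_2)=0$ and $S(A^-)=0$, and apply
Lemma~\ref{lem:poly}:
\[
 \int_{z_2}^Ah_aS\,ds=(d-1)\int_{\{U>z_2\}}\frac{I(U)}{|x|}\,dx
 \le-C(d-1)\int_{\R^d}\frac{F_\theta(U)}{|x|}\,dx .
\]
Finally, $F_\theta(U)$ is positive for $|x|<\rho(y_0)$ and negative for
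$|x|>\rho(y_0)$. So the last integral is at least
$\rho(y_0)^{-1}\int F_\theta(U)\ge0$, and $\Theta(z_2)\le0$.
\end{proof}

\section{Uniqueness and convergence}\label{sec:unique}

We now show that (N) implies uniqueness. Under (N), each centered ground state
attracts all nearby radial threshold solutions. A connectedness argument then
leaves room for only one of them.

\subsection{Solutions near a ground state}

Let $U$ be a centered ground state, with $\LU\phi=\lambda\phi$ and $\lambda>0$ as
in Theorem~A(ii). The function $\phi=(J*\phi)/(H'(U)+\lambda)$ is radial and
tends to zero at infinity.

\begin{lemma}\label{lem:barrier}
There are $\varepsilon,\sigma_0>0$ with the following property. Let
$\chi=\phi-\varepsilon$ and $0<\sigma\le\sigma_0$. A solution spreads if
$u_0\ge U+\sigma\chi$, and it becomes extinct if $u_0\le U-\sigma\chi$.
Moreover, no ground state $\widetilde U\ne U$ satisfies $\widetilde U\ge U$.
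\end{lemma}

\begin{proof}
We have $\LU\chi=\lambda\phi-\varepsilon f'(U)$. Outside a large ball
$f'(U)\le f'(0)/2$, and inside it $\phi$ has a positive minimum. So for small
$\varepsilon<\phi(0)$ there is $c_0>0$ with $\LU\chi\ge2c_0$ on $\R^d$. For small
$\sigma_0$, Taylor's formula shows that $v^\pm=U\pm\sigma\chi$ satisfy
\begin{equation}\label{eq:strict}
 \pm\bigl(J*v^\pm-H(v^\pm)\bigr)\ge c_0\sigma .
\end{equation}
Decreasing $\sigma_0$, we may assume that $v^+\le1$, $0\le v^-\le1$,
$\sigma_0\varepsilon<\vartheta/2$, and $H'>0$ on $[-\sigma_0\varepsilon,1]$.

The function $(v^+)_+$ is a continuous subsolution. The solution starting from it
increases to a stationary solution $W\ge v^+$, and $W=H^{-1}(J*W)$ is uniformly
continuous. We use the sliding method. If $W(\cdot+h)\ge v^+$, then
\eqref{eq:strict} gives
\[
 H(W(\cdot+h))\ge J*v^+\ge H(v^+)+c_0\sigma,
\]
so $\inf(W(\cdot+h)-v^+)>0$. The set of such $h$ is thus open, closed and
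nonempty, and equals $\R^d$. Hence $W\ge v^+(0)>\vartheta$, and $W\equiv1$ by
Theorem~B(i). Dini's theorem and comparison give spreading.

In the same way, the solution starting from $v^-$ decreases to a stationary
solution $W\le\inf v^-\le\sigma\varepsilon<\vartheta$, so $W\equiv0$. The
convergence is locally uniform, and $v^-<\vartheta/2$ outside a ball. By
Theorem~B(i), the solution becomes extinct.

Finally, let $\widetilde U\ge U$ be a different ground state. Since
$H(\widetilde U)-H(U)=J*(\widetilde U-U)$ and $J>0$ near the origin, the set
$\{\widetilde U=U\}$ is open and closed. Thus $\widetilde U>U$. As
$\{\chi\ge0\}$ is compact, $\widetilde U\ge U+\sigma\chi$ for small $\sigma$.
Then the stationary solution $\widetilde U$ would spread, which is absurd.
\end{proof}

\begin{lemma}\label{lem:saddle}
Suppose that $U$ satisfies \textup{(N)}. There is $\delta>0$ such that every
radial threshold solution with $\|u_0-U\|_X<\delta$ converges to $U$ in $X$.
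Moreover, some solution with a radial, compactly supported datum converges to
$U$ in $X$.
\end{lemma}

\begin{proof}
Write $u-U=a(t)\phi+y(t)$ with $y\perp\phi$. Suppose that $0<|a|\le\sigma_0$ and
$\|y\|_\infty\le\varepsilon|a|$ at some time. Then $u\ge U+a\chi$ if $a>0$, and
$u\le U-|a|\chi$ if $a<0$. For a threshold solution, Lemma~\ref{lem:barrier}
excludes both. Hence, for small $\delta_1$,
\begin{equation}\label{eq:cone}
 \|u-U\|_X\le C\|y\|_X\qquad\text{whenever }\|u-U\|_X\le\delta_1 .
\end{equation}

Take $\gamma<m_f$ as in Lemma~\ref{lem:radial}. For radial $y_0\perp\phi$ in $X$,
the function $e^{t\LU}y_0$ decays like $e^{-\gamma t}$ in $L^2$. The equation
$v_t+H'(U)v=J*v$ and the bound $\|J*v\|_\infty\le\|J\|_2\|v\|_2$ upgrade this to
$\|e^{t\LU}y_0\|_X\le Ce^{-\gamma t}\|y_0\|_X$. The nonlinear remainder in the
equation for $u-U$ is $O(\|u-U\|_X^2)$ in $X$. As long as
$\|u-U\|_X\le\delta_1$, Duhamel's formula and \eqref{eq:cone} give
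\[
 \|y(t)\|_X\le Ce^{-\gamma t}\|y(0)\|_X
 +C\delta_1\int_0^te^{-\gamma(t-s)}\|y(s)\|_X\,ds ,
\]
with $C$ independent of $\delta_1$. Choose $C\delta_1\le\gamma/2$. Gronwall's
inequality and \eqref{eq:cone} yield
$\|u(t)-U\|_X\le C'e^{-\gamma t/2}\|u_0-U\|_X$. If $C'\delta<\delta_1$ and
$\delta<\delta_1$, this holds for all $t\ge0$.

The data $(U+\sigma\chi)_+$ and $\min\{U,U-\sigma\chi\}\one_{B_R}$ are radial and
compactly supported. For small $\sigma$ and large $R$, both are within $\delta$ of
$U$ in $X$. By Lemma~\ref{lem:barrier}, the first leads to spreading and the
second to extinction. The segment joining them is connected, so it contains the
datum of a threshold solution. That solution converges to $U$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proposition}\label{prop:unique}
If every centered ground state satisfies \textup{(N)}, then \textup{(U)} holds.
\end{proposition}

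\begin{proof}
By Lemma~\ref{lem:radial}, all ground states are nondegenerate and have Morse
index one. By Theorem~B(ii), every radial threshold solution with compactly
supported datum converges in $X$ to a centered ground state.

Let $U^0$ and $U^1$ be centered ground states. By Lemma~\ref{lem:saddle}, they
are the limits of solutions with radial, compactly supported data $v_0$ and
$v_1$. Choose $R$ so large that $B_R$ contains both supports and the solution
with datum $\one_{B_R}$ spreads. For $s\in[0,1]$ put $v_s=(1-s)v_0+sv_1$ and
\[
 v_{s,\tau}=\begin{cases}\tau v_s,&0\le\tau\le1,\\
 v_s+(\tau-1)(\one_{B_R}-v_s),&1\le\tau\le2 .\end{cases}
\]
This family is continuous in $X$ and nondecreasing in $\tau$. Let $\mathcal T$ be
the set of $(s,\tau)$ for which $v_{s,\tau}$ gives a threshold solution. It is
compact. Since $v_{s,0}=0$ and $v_{s,2}=\one_{B_R}$, it meets every segment
$\{s\}\times[0,2]$.

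For fixed $s$, the limits associated with two points $(s,\tau)$ and $(s,\tau')$
of $\mathcal T$ are ordered. By Lemma~\ref{lem:barrier} they coincide. Call this
limit $U_s$. Then $U_0=U^0$ and $U_1=U^1$.

We claim that $s\mapsto U_s$ is locally constant. Let $s_n\to s$ and choose
$(s_n,\tau_n)\in\mathcal T$. Along a subsequence,
$(s_n,\tau_n)\to(s,\tau)\in\mathcal T$. At some finite time, the solution with
datum $v_{s,\tau}$ lies in the neighborhood of $U_s$ given by
Lemma~\ref{lem:saddle}. By continuous dependence, so does the solution with datum
$v_{s_n,\tau_n}$ for large $n$. Hence $U_{s_n}=U_s$ for these $n$. This proves
the claim, and so $U^0=U^1$. Existence is part of Theorem~A(i).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:gauss}]
Combine Proposition~\ref{prop:unique} with Proposition~\ref{prop:general} and
Proposition~\ref{prop:gauss}, respectively.
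\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dyn}]
By (U) and Theorem~B(ii), a threshold solution converges in $X$ to a translate
$U_*$ of $U$. For large $t$, the function $e(t)=\E(u(t))-\E(U_*)\ge0$ satisfies
$e\le C\|u_t\|_2^2=-Ce'$, so it decays exponentially. Since
$\int_t^{t+1}\|u_t\|_2\le e(t)^{1/2}$, so does $\|u(t)-U_*\|_2$. The difference
$v=u-U_*$ solves $v_t+qv=J*v$ for a coefficient $q\ge m_f$. As
$\|J*v\|_\infty\le\|J\|_2\|v\|_2$, it also decays exponentially in $L^\infty$.
\end{proof}

\section{Remarks and examples}\label{sec:remarks}

\subsection{A kernel with two ground states}

\begin{proof}[Proof of Theorem~\ref{thm:nonunique}]
Let $\Gamma_\varepsilon(x)=(4\pi\varepsilon^2)^{-d/2}e^{-|x|^2/(4\varepsilon^2)}$,
and for $0<\varepsilon\le1$ set
$J=\frac1{12}\Gamma_1+\frac{11}{12}\Gamma_\varepsilon$. This kernel satisfies
(KM). We construct one ground state on each of its two scales.

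\smallskip\noindent\textit{Step 1. A wide ground state.}
The symbol of $I-J*$ is
\[
 m(\xi)=\tfrac1{12}(1-e^{-|\xi|^2})+\tfrac{11}{12}(1-e^{-\varepsilon^2|\xi|^2}).
\]
Put $\sigma=(1+11\varepsilon^2)/12\in[\frac1{12},1]$. Uniformly in $\varepsilon$,
$m(\xi)=\sigma|\xi|^2+O(|\xi|^4)$ and $m(\xi)\ge c\min\{|\xi|^2,1\}$. The function
$U(x)=\vartheta W(\sqrt{\vartheta/\sigma}\,x)$ is stationary if
\begin{equation}\label{eq:W}
 W=\mathcal M\bigl[(1+\vartheta)W^2-\vartheta W^3\bigr],
\end{equation}
where $\mathcal M$ is the Fourier multiplier with symbol
$(1+\vartheta^{-1}m(\sqrt{\vartheta/\sigma}\,\xi))^{-1}$. By the two estimates on
$m$, this symbol tends to $(1+|\xi|^2)^{-1}$ as $\vartheta\to0$, uniformly in
$\xi$ and $\varepsilon$. So $\mathcal M\to(1-\Delta)^{-1}$ in operator norm on the
radial subspace of $H^3(\R^d)$. For $d\le5$ this space is an algebra of
continuous functions vanishing at infinity.

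For $d\le5$, the equation $-\Delta W_0+W_0=W_0^2$ has a positive, smooth,
exponentially decaying radial solution, and $-\Delta+1-2W_0$ has no radial kernel
in $L^2$; see \cite{Kwong,CGNT}. Hence $I-2(1-\Delta)^{-1}W_0$ is an injective
compact perturbation of the identity, and is invertible. By the implicit function
theorem, \eqref{eq:W} has a solution $W$ for small $\vartheta$, and $W\to W_0$ in
$H^3$ as $\vartheta\to0$, uniformly in $\varepsilon$.

Fix $\vartheta\le1/8$ so small that $\vartheta\|W\|_\infty\le1/3$ and
$\|W-W_0\|_3\le\frac12\|W_0\|_3$ for all $\varepsilon$. The operator $\mathcal M$
is a positive multiple of the resolvent of convolution with a probability kernel,
so it preserves positivity. Thus \eqref{eq:W} gives $W\ge0$, and $U$ is a ground
state with $U\le1/3$. Its energy satisfies
\[
 \E(U)=\int\bigl(\tfrac12Uf(U)-F(U)\bigr)
 =\int\Bigl(\frac{1+\vartheta}6U^3-\frac14U^4\Bigr)\ge\frac1{12}\int U^3\ge c_1,
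\]
where $c_1>0$ is independent of $\varepsilon$.

\smallskip\noindent\textit{Step 2. A ground state of small energy.}
We have $F(1)=(1-2\vartheta)/12\ge1/16$. Also
$\langle\one_{B_R}-\Gamma_1*\one_{B_R},\one_{B_R}\rangle\le|B_R|$. The bound
$|B_R\setminus(B_R+h)|\le CR^{d-1}|h|$ gives
$\langle\one_{B_R}-\Gamma_\varepsilon*\one_{B_R},\one_{B_R}\rangle\le C\varepsilon R^{d-1}$.
Therefore
\[
 \E(\one_{B_R})\le C\varepsilon R^{d-1}-\tfrac1{48}|B_R| .
\]
This is negative for $R=R_1\varepsilon$, with $R_1$ depending only on $d$. By
Theorem~B(i) and (iii), $R_*\le R_1\varepsilon$. The solution with datum
$\one_{B_{R_*}}$ converges in $X$ to a ground state $U_*$, and
\[
 \E(U_*)\le\E(\one_{B_{R_*}})\le\tfrac12|B_{R_1\varepsilon}| .
\]
For small $\varepsilon$ this is less than $c_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
The function $f/L$ does not depend on $\kappa$. So Lemma~\ref{lem:cubic} and
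Theorem~\ref{thm:general}(i) give $d_*(\vartheta)<\infty$. At $\vartheta=1/2$ we
have $L=\kappa/2$ and $f'\le-\frac{11}{64}\kappa<-L/8$ on
$[0,\frac18]\cup[\frac78,1]$. Since $F(1)=\kappa(1-2\vartheta)/12$, condition
\eqref{eq:nearbal} holds with $\eta=1/8$ for $\vartheta$ near $1/2$. The last
assertion is Theorem~\ref{thm:nonunique} with $d=5$.
\end{proof}

\subsection{Remarks on the assumptions}

\begin{remark}
The conditions in Theorem~\ref{thm:general} are invariant under multiplication of
$f$ by a positive constant. The theorem therefore applies to
$u_t=\mu(J*u-u)+f(u)$ for every dispersal rate $\mu>\max_{[0,1]}f'$, with the
same $d_0$ and the same condition \eqref{eq:nearbal}. In particular it is uniform
both in the diffusive limit and as (F2) degenerates.
\end{remark}

\begin{remark}
By Proposition~\ref{prop:unique}, property (N) fails for some ground state in the
example of Theorem~\ref{thm:nonunique}. Thus even for the cubic and a smooth,
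strictly decreasing kernel, a ground state can be degenerate or have Morse index
greater than one.
\end{remark}

\begin{remark}
Several cases remain open. We do not know the exact value of $d_*(\vartheta)$
away from $\vartheta=1/2$, nor whether it stays bounded as $\vartheta\to0$. For
the Gaussian kernel and the cubic, our method does not decide uniqueness when
$d<d_\vartheta$. This includes $\vartheta=1/4$ with $d=2$ or $3$.
\end{remark}

\end{document}
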